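# LONG DEHN FILLINGS AND THE AREA OF MERIDIAN DISCS

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification.* Primary 57K32; Secondary 57K30.

## 1. INTRODUCTION

A given 3-manifold can be built by Dehn filling in many different ways. Cooper and Lackenby [7] proved that only finitely many of these start from a hyperbolic manifold and use slopes that are uniformly longer than $2\pi$. Their proof passes to a geometric limit and then calls on two deep theorems of Thurston. In this paper, we give a direct proof, in which all of that is replaced by one application of Poincaré duality.

Our terminology is as follows. All 3-manifolds are connected and orientable. A compact 3-manifold $X$ is *hyperbolic* if its interior, which we also denote by $X$, has a complete hyperbolic metric of finite volume. A *cusp* is the quotient of a closed horoball in $\mathbb H^3$ by a rank two group of parabolic translations. A *horoball neighbourhood* of tori $T_1,\dots,T_n\subset\partial X$ consists of one cusp at each $T_i$, their interiors being embedded and disjoint. Maximal horoball neighbourhoods are examples. The *length* of a slope $s_i$ on $T_i$ is the length of a Euclidean geodesic representing it on the boundary of the cusp. The result of Dehn filling along $s_1,\dots,s_n$ is written $X(s_1,\dots,s_n)$. According to the '$2\pi$' theorem of Gromov and Thurston [4], it has a negatively curved metric when every $s_i$ is longer than $2\pi$.

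We will prove the following result, which is the main theorem of [7].

**Theorem 4.1** (Cooper, Lackenby). *Let $M$ be a compact orientable 3-manifold whose boundary is a (possibly empty) union of tori, and let $\epsilon>0$. Consider hyperbolic 3-manifolds $X$, with slopes $s_1,\dots,s_n$ on distinct tori $T_1,\dots,T_n$ of $\partial X$, such that*

1. *$X(s_1,\dots,s_n)$ is homeomorphic to $M$, and*
2. *each $s_i$ has length at least $2\pi+\epsilon$ on some horoball neighbourhood of $T_1\cup\dots\cup T_n$.*

*Up to isometry, there are only finitely many choices of $X$, $n$ and $s_1,\dots,s_n$.*

The original proof has two halves. The first bounds the volume of $X$, using a family of metrics on the solid torus and the Gromov norm. Futer, Kalfagianni and Purcell [9] later gave an explicit bound, using geometrisation and a volume comparison theorem. The second half excludes an infinite sequence of examples of bounded volume. It takes a geometric limit, follows the slope lengths into the limit, hyperbolises a partial filling by Thurston's theorem on Haken manifolds, and applies the hyperbolic Dehn surgery theorem. We know of no earlier proof that avoids this second half.

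The proof below uses no Gromov norm, geometric limit, hyperbolisation theorem or hyperbolic Dehn surgery theorem. It rests on one observation. A very long slope, or a very short geodesic in $X$, produces a tube with a very large meridian disc in the negatively curved metric on $M$. But such discs cannot be large. The area form of the disc, integrated over the straightened triangles of a fixed triangulation of $M$, gives a cocycle of bounded size. The dual 1-cycle therefore has bounded length in a fixed reference metric. On the other hand, this cycle is homologous to the core of the tube multiplied by the area of the disc. Once the volume and the shortest geodesic of $X$ are under control, we need only the classical finiteness theorem for manifolds of bounded geometry.

Several ingredients are borrowed. The metric is that of Gromov and Thurston, as presented by Bleiler and Hodgson [4], and the idea of using it to bound the volume of $X$ is from [7]. Straightening is due to Gromov and Thurston [10], [15]. Straight 2-complexes of bounded area were used by Cooper [6] to bound volume, and by White [16] to exclude deep tubes in closed hyperbolic manifolds; see also Agol and Liu [1]. White's result is the closest precedent for our estimate. He cuts the complex along the tube and estimates torsion in homology, obtaining constants that depend only on presentation length. We allow our constants to depend on a reference metric, and this is what makes a short argument possible. Belegradek [3] has a related precompactness theorem for closed manifolds of pinched negative curvature. Bounding geometric quantities by the flux through a tube is familiar from work of Freedman and He [8].

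Section 2 constructs the metric and locates the tubes. Section 3 contains the main estimate. Theorem 4.1 is deduced in Section 4.

## 2. A SINGLE MODEL FOR THE FILLED-IN SOLID TORI

Let $(r,\theta,z)$ be cylindrical co-ordinates on $\mathbb R^3$, with $\theta\in\mathbb R/2\pi\mathbb Z$. We consider metrics
$$ds^2=dr^2+f(r)^2\,d\theta^2+g(r)^2\,dz^2, \tag{1}$$
where $f$ and $g$ are smooth and positive for $r>0$. Near $r=0$, we require that $f(r)=\sinh r$ and that $g(r)$ be a positive multiple of $\cosh r$. Such a metric is smooth along the axis. It is invariant under the *screw motions* $(r,\theta,z)\mapsto(r,\theta+\alpha,z+b)$, where $b>0$.

**Definition 2.1.** A *tube* of radius $R$ in a Riemannian 3-manifold is an embedded solid torus $V$ isometric to the quotient of $\{r\le R\}$, with a metric of the form (1), by a screw motion. Its core is a closed geodesic. Its *meridional area* is
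$$A(V)=2\pi\int_0^R f(r)\,dr,$$
the area of the disc $z=0$.

For example, a hyperbolic tube of radius $R$ has meridional area $2\pi(\cosh R-1)$.

Throughout this section, we fix $\ell>2\pi$. We let $X$ be a hyperbolic 3-manifold with disjoint embedded cusps $H_1,\dots,H_n$ at $T_1,\dots,T_n$, and we suppose that $s_i$ has length *exactly* $\ell$ on $\partial H_i$. This normalisation lets us use the same $f$ and $g$ for every filling.

**Proposition 2.2.** *There are constants $a,k>0$, depending only on $\ell$, with the following property. One may replace each $H_i$ by a tube $V_i$ with meridian $s_i$, so that the resulting Riemannian manifold $N$ is complete, has all sectional curvatures at most $-a^2$, and satisfies $\mathrm{Vol}(X)\le k\,\mathrm{Vol}(N)$.*

*Proof.* Put $\lambda=\ell/2\pi$, and pick $r_1$ with $1<r_1<\lambda$. Choose smooth functions on $[0,\infty)$ with $f''>0$ and $g''>0$ for $r>0$, such that
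$$f=\sinh r,\quad g=\tfrac12\cosh r\quad\text{near }0,\qquad\qquad f=\lambda e^{r-r_1},\quad g=e^{r-r_1}\quad\text{for }r\ge r_1 .$$
A convex interpolation of this kind exists whenever the gradient of the chord over $[0,r_1]$ lies strictly between the gradients at the two ends. (One chooses a positive second derivative with the required germs, total mass and centre of mass.) Here the conditions read $1<\lambda/r_1<\lambda$ and $0<1/(2r_1)<1$, and both hold.

The sectional curvatures of (1) are convex combinations of
$$-\frac{f''}{f},\qquad-\frac{g''}{g},\qquad-\frac{f'g'}{fg}$$
(see [4]). These three functions are negative, and they equal $-1$ near $0$ and for $r\ge r_1$. By compactness, they are all at most some $-a^2<0$.

The cover of $H_i$ corresponding to $s_i$ is the region $-\infty<r\le r_1$ with the hyperbolic metric $dr^2+e^{2(r-r_1)}(\lambda^2d\theta^2+dz^2)$. Its covering group is generated by a screw motion, with translation $b_i$ say. Let $V_i$ be the quotient of $\{0\le r\le r_1\}$, with the metric (1), by the same screw motion. The two metrics agree for $r\ge r_1$, so $V_i$ can be glued in smoothly in place of $H_i$. Finally,
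$$\mathrm{Vol}(H_i)=\pi\lambda b_i,\qquad \mathrm{Vol}(V_i)=2\pi b_i\int_0^{r_1}fg\,dr .$$
The ratio of these volumes depends only on $\ell$. Let $k$ be the larger of this ratio and $1$. $\square$

Short geodesics and long slopes in $X$ both give large tubes in $N$, as we now check.

**Lemma 2.3.** *Let $N$ be as in Proposition 2.2.*

1. *If $X$ contains a tube $W$ of radius $R+\ell$, then $N$ contains a tube of meridional area $2\pi(\cosh R-1)$.*
2. *If $s_i$ has length $L$ on the boundary of some embedded cusp $W$ at $T_i$, then $N$ contains a tube of meridional area at least $e^{-\ell}L-\ell$.*

*Proof.* In both cases, let $W'$ be the set of points of $W$ at distance at least $\ell$ from $\partial W$. Suppose that $W'$ meets $H_j$. Any point of $H_j$ lies on a loop of slope $s_j$ and length at most $\ell$, so some such loop lies in $W$. This loop represents a parabolic element belonging to $T_j$. That is possible only if $W$ is a cusp at $T_j$.

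Hence, in case 1, the tube $W'$ of radius $R$ misses every $H_j$, and so it is a tube in $N$.

In case 2, $W'$ misses $H_j$ for $j\ne i$, and $s_i$ has length $e^{-\ell}L$ on $\partial W'$. We may assume that this exceeds $\ell$, since otherwise $V_i$ will do. Then $H_i\subset W'$, and $(W'-H_i)\cup V_i$ is a tube in $N$. Its radius $r_2$ satisfies $\ell e^{r_2-r_1}=e^{-\ell}L$, so its meridional area is at least
$$\int_{r_1}^{r_2}\ell e^{r-r_1}\,dr=e^{-\ell}L-\ell.\qquad\square$$

## 3. ESTIMATES OF VOLUME AND MERIDIONAL AREA

In this section, we fix $M$ as in Theorem 4.1, and a number $a>0$.

**Definition 3.1.** A complete Riemannian 3-manifold $N$ is *admissible* if its sectional curvatures are at most $-a^2$, and it contains a (possibly empty) disjoint union $C$ of hyperbolic cusps such that $N-\mathrm{int}(C)$ is homeomorphic to $M$.

Note that $C$ may be shrunk so as to avoid any given compact set. Our aim is the following estimate.

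**Proposition 3.2.** *There is a constant $B$, depending only on $M$ and $a$, such that $\mathrm{Vol}(N)\le B$ and $A(V)\le B$ for every admissible $N$ and every tube $V$ in $N$.*

We first recall three standard facts about an admissible manifold $N$ and its universal cover $\tilde N$. See [2] for background.

(i) *Straight simplices.* Any two points of $\tilde N$ are joined by a unique geodesic. So an ordered set of points spans a *straight simplex*, defined inductively as the geodesic cone from the last point over the simplex spanned by the others. Straight simplices are Lipschitz, so Stokes' theorem applies to them. Counting with multiplicity, a straight triangle has area at most $\pi/a^2$, and a straight tetrahedron has volume at most $\pi/(2a^3)$ ([10, §1.2], [11]). The first bound is the Gauss–Bonnet formula for a ruled surface. The second follows by Jacobi field comparison, which shows that a cone has volume at most $1/(2a)$ times the area of its base.

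(ii) *Cusps.* Each component of the preimage of $C$ in $\tilde N$ is convex. Indeed, horoballs in $\mathbb H^3$ are convex, so any path in $C$ is homotopic within $C$, rel endpoints, to a geodesic.

(iii) *Closed geodesics.* If $\gamma$ is a closed geodesic, then $\tilde N/\langle\gamma\rangle$ retracts onto the closed lift of $\gamma$ by the nearest point map, which does not increase lengths. In particular, $\gamma$ is shortest in its free homotopy class, and so it is homotopic neither to a point nor into $C$. Conversely, every loop homotopic neither to a point nor into $C$ must meet the compact set $N-\mathrm{int}(C)$. By the Arzelà–Ascoli theorem, it is homotopic to a closed geodesic. The length of this geodesic is at least the minimal injectivity radius of $N$ on that compact set.

*Proof of Proposition 3.2.* We may assume that some admissible manifold exists. Fix one, $N_0$, with cusps $C_0$, and identify $M$ with $N_0-\mathrm{int}(C_0)$. Fix also a smooth triangulation of $M$ and an ordering of its vertices. Each triangle $\tau$ not contained in $\partial M$ has a dual edge $\tau^*$, joining the barycentres of the two adjacent tetrahedra. We use three constants:

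- $t$, the number of tetrahedra;
- $D$, the greatest length in $N_0$ of a dual edge;
- $\delta>0$, a lower bound for the lengths of closed geodesics in $N_0$, given by (iii).

Now let $N$ be any admissible manifold, with cusps $C$, and let $h\colon M\to N-\mathrm{int}(C)$ be a homeomorphism. Lift $h$ to the universal covers, and replace its restriction to each simplex by the straight simplex with the same vertices. This construction is equivariant and compatible with faces, so it defines a map $F\colon M\to N$. Moving along geodesics gives a homotopy from $h$ to $F$. By (ii), this is a homotopy of maps of pairs $(M,\partial M)\to(N,C)$.

*Claim 1.* $\mathrm{Vol}(N)\le \pi t/(2a^3)$.

The map $F$, like $h$, has degree $\pm1$ over every point of $N-C$. So the $t$ straight tetrahedra cover $N-C$, and $\mathrm{Vol}(N-C)\le\pi t/(2a^3)$ by (i). Since $C$ can be taken arbitrarily small, the claim follows.

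Next, let $V$ be a tube in $N$ with radius $R$ and core $\gamma$, and take $C$ disjoint from $V$. Let $\psi\colon[0,R]\to[0,1]$ be smooth, equal to $1$ near $0$ and to $0$ near $R$. The 2-form
$$\omega=\psi(r)f(r)\,dr\wedge d\theta$$
is invariant under screw motions, so it is defined on $V$. It is smooth and closed, vanishes near $\partial V$, and has pointwise norm at most $1$. Its integral over a meridian disc is $\Phi=2\pi\int_0^R\psi f\,dr$, which can be made as close to $A(V)$ as we wish.

The curve $\gamma$ may be null-homologous in $N$, so we pass to the cover $\hat N=\tilde N/\langle\gamma\rangle$. The tube $V$ lifts homeomorphically to a tube $\hat V\subset\hat N$. Let $\hat\omega$ be the copy of $\omega$ on $\hat V$, extended by zero to the rest of $\hat N$. Let $\hat C$ be the preimage of $C$. Let $\hat M$ be the cover of $M$ corresponding to $\hat N$ under $h$, with the lifted triangulation. Then $H_1(\hat M;\mathbb R)\cong\mathbb R$, generated by the class $[\gamma]$ corresponding to the core of $\hat V$. The homotopy from $h$ to $F$ lifts to a homotopy between maps
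$$\hat h,\hat F\colon(\hat M,\partial\hat M)\to(\hat N,\hat C).$$
This homotopy is proper, because $M$ is compact. For each oriented triangle $\tau$ of $\hat M$, define
$$c(\tau)=\int_\tau\hat F^*\hat\omega .$$
Then $c$ is a simplicial cocycle, by Stokes' theorem. It has finite support, since $\hat F$ is proper. It vanishes on $\partial\hat M$, since $\hat C$ misses $\hat V$. In the sums below, each triangle not in $\partial\hat M$ is taken once, with either orientation.

*Claim 2.* $\sum_\tau|c(\tau)|\le 2\pi t/a^2$.

Let $\sigma$ be a triangle of $M$. The lifts of a point $x\in\sigma$ correspond bijectively, under $\hat F$, to the lifts of $F(x)$. At most one of the latter lies in $\hat V$, because $\hat V\to N$ is injective. Since $|\omega|\le1$, the sum of $|c(\tau)|$ over all lifts $\tau$ of $\sigma$ is therefore at most the area of $F|_\sigma$. By (i), this is at most $\pi/a^2$. There are at most $2t$ triangles of $M$ not in $\partial M$, which proves the claim.

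*Claim 3.* The finite chain $\zeta=\sum_\tau c(\tau)\,\tau^*$ is a cycle representing $\pm\Phi[\gamma]$ in $H_1(\hat M;\mathbb R)$.

Here $\tau^*$ is oriented using the orientations of $\tau$ and $\hat M$. The passage from $c$ to $\zeta$ is the usual chain-level form of Poincaré duality,
$$H^2_c(\hat M,\partial\hat M;\mathbb R)\cong H_1(\hat M;\mathbb R).$$
The cocycle $c$ represents $\hat F^*[\hat\omega]$, which equals $\hat h^*[\hat\omega]$ because $\hat F$ and $\hat h$ are properly homotopic as maps of pairs. Now $\hat h$ is a homeomorphism onto $\hat N-\mathrm{int}(\hat C)$. In that manifold, $\hat\omega$ represents $\Phi$ times the Thom class of the core of $\hat V$, and so it is dual to $\Phi$ times this core. This proves the claim.

*Claim 4.* $\Phi\,\delta\le D\sum_\tau|c(\tau)|$.

By (iii) applied to $N$, the loop $h^{-1}(\gamma)$ is homotopic in $M$ neither to a point nor into $\partial M$. By (iii) applied to $N_0$, it is therefore homotopic to a closed geodesic $\gamma_0$ of $N_0$, of length at least $\delta$. Now $\hat M$ lies in the cover $\tilde N_0/\langle\gamma_0\rangle$, which retracts onto a circle of the same length as $\gamma_0$ without increasing lengths. Project $\zeta$ to this circle and integrate the oriented length element. By Claim 3, the result is $\pm\Phi\cdot\mathrm{length}(\gamma_0)$. Each dual edge $\tau^*$ contributes at most $D\,|c(\tau)|$ in absolute value. This proves the claim.

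Combining Claims 2 and 4, and letting $\Phi$ tend to $A(V)$, we obtain
$$A(V)\le\frac{2\pi tD}{a^2\delta}.$$
Neither this bound nor that of Claim 1 depends on $N$ or $V$. Let $B$ be the larger of the two. $\square$

## 4. THE FINITENESS THEOREM

We can now prove the result stated in the introduction.

**Theorem 4.1.** *Let $M$ be a compact orientable 3-manifold whose boundary is a (possibly empty) union of tori, and let $\epsilon>0$. Up to isometry, there are only finitely many hyperbolic 3-manifolds $X$ and collections of slopes $s_1,\dots,s_n$ on distinct tori $T_1,\dots,T_n$ of $\partial X$, such that $X(s_1,\dots,s_n)$ is homeomorphic to $M$ and each $s_i$ has length at least $2\pi+\epsilon$ on some horoball neighbourhood of $T_1\cup\dots\cup T_n$.*

We will use two classical facts, neither of which concerns Dehn filling. The first is the collar lemma.

**Lemma 4.2** ([5], [13]). *For every $R>0$ there is an $\eta>0$ such that any hyperbolic 3-manifold with a closed geodesic shorter than $\eta$ contains a tube of radius $R$.*

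**Lemma 4.3** ([15, Chapter 5]). *For any $v,\eta>0$, there are only finitely many isometry classes of hyperbolic 3-manifolds with volume at most $v$ and no closed geodesic shorter than $\eta$.*

We recall why the second holds. For a Margulis constant $\mu<\eta/2$, the $\mu$-thin part of such a manifold $X$ consists only of cusps. So the compact manifold $X$ is homeomorphic to the closed $1$-neighbourhood of its thick part. A Voronoi decomposition triangulates this neighbourhood, with the number of tetrahedra bounded in terms of $v$ and $\mu$ [12, Theorem 1.1]. Thus there are finitely many homeomorphism types, and hence finitely many isometry types by Mostow–Prasad rigidity [14].

*Proof of Theorem 4.1.* Put $\ell=2\pi+\epsilon/2$. Let $a$ and $k$ be given by Proposition 2.2, and let $B$ be given by Proposition 3.2. Choose $R$ with $2\pi(\cosh R-1)>B$, and let $\eta$ be given by Lemma 4.2 for the radius $R+\ell$. All these constants depend only on $M$ and $\epsilon$.

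Consider any $X$ and $s_1,\dots,s_n$ as in the theorem. Shrink each cusp of the given horoball neighbourhood until $s_i$ has length exactly $\ell$. The resulting cusps $H_i$ are embedded and disjoint, so Proposition 2.2 provides a manifold $N$. Its ends are the unfilled cusps of $X$, and truncating them gives $X(s_1,\dots,s_n)\cong M$. So $N$ is admissible. Proposition 3.2 now has three consequences.

1. We have $\mathrm{Vol}(X)\le k\,\mathrm{Vol}(N)\le kB$.
2. No closed geodesic in $X$ is shorter than $\eta$. Otherwise, Lemmas 4.2 and 2.3 would give a tube in $N$ of meridional area $2\pi(\cosh R-1)>B$.
3. On the boundary of *any* embedded cusp at $T_i$, the slope $s_i$ has length at most $e^{\ell}(B+\ell)$, by Lemma 2.3.

By the first two statements and Lemma 4.3, there are only finitely many possibilities for $X$. For each of them, fix an embedded cusp at each of its finitely many boundary tori. A Euclidean torus has only finitely many slopes of length at most $e^\ell(B+\ell)$. So, by the third statement, there are only finitely many possibilities for $n$ and $s_1,\dots,s_n$. $\square$
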